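\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{A short construction of local initial segments of the Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-contained proof is given of Kjos-Hanssen's theorem that if $\mb x\geq\mb 0''$ or $\mb x=\mb 0'$, then every $\Sigma^0_2(\mb x)$-presentable bounded upper semilattice is isomorphic to $[\mb 0,\mb g]$ for some $\mb g<\mb x$. For $\mb x=\mb 0'$ the degree obtained is low, which refutes his lowness conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the question of which upper semilattices occur as initial segments $[\mb 0,\mb g]$ below a given Turing degree. The answers are stated in terms of presentations.

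\begin{df}
A \emph{busl} is an upper semilattice with least and greatest elements. It is \emph{$\Sigma^0_1(\mb a)$-presentable} if it is isomorphic to the quotient of $\omega$ by a preorder r.e.\ in $\mb a$, with join induced by an operation recursive in $\mb a$. It is \emph{$\Sigma^0_{n+1}(\mb a)$-presentable} if it is $\Sigma^0_1(\mb a^{(n)})$-presentable.
\end{df}

Minimal degrees were constructed below $\mb 0''$ by Spector \cite{Sp} and below $\mb 0'$ by Sacks \cite{Sa}. The first result grew into the theorems of Lerman \cite{L71} on finite lattices and of Lachlan and Lebeuf \cite{LL} on countable busls. The second grew into Lerman's much harder construction with partial trees \cite[Chapter XII]{L83}. Kjos-Hanssen \cite[Theorem 2.3]{K03} extended both lines to $\Sigma^0_2(\mb x)$-presentations. The detailed proof \cite{K02} modifies Pudl\'ak's congruence representations \cite{P}, embeds them in one another by means of Galois adjoints, and then spends some thirty pages on the construction below $\mb 0'$. A later simplification of the method of total trees \cite{KS} does not reach below $\mb 0'$.

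The proof given here rests on two changes. First, no representation of the semilattice is chosen. All finite tables that obey finitely many inequalities are used, so a new inequality is imposed by passing to subtables, and one finite amalgamation (Lemma \ref{glue}) is all the lattice theory required. Second, partial trees are replaced by a single recursive approximation, in which each column resumes where it was left off. One lemma about this approximation (Lemma \ref{main}) yields all the reductions. No earlier theorem on initial segments or lattice representations is assumed.

\section{Results and applications}

\begin{thm}\label{thm}
Let $L$ be a busl.
\begin{enumerate}
\item If $\mb x\geq\mb 0''$ and $L$ is $\Sigma^0_2(\mb x)$-presentable, then $L\cong[\mb 0,\mb g]$ for some $\mb g<\mb x$. If $L$ is $\Sigma^0_1(\mb x)$-presentable, one can have $\mb g''\leq\mb x$.
\item If $L$ is $\Sigma^0_2(\mb 0')$-presentable, then $L\cong[\mb 0,\mb g]$ for some $\mb g$ with $\mb g'=\mb 0'$.
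\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.3]{K03}, where a greatest element is tacitly required. The proof of (2) relativizes, so \cite[Theorem 2.6]{K03} follows too, with $\Sigma^0_3(\mb a)$ in place of $\Sigma^0_2(\mb a)$.

\begin{cor}[{\cite[Corollary 2.5]{K03}}]
Let $\mb x\geq\mb 0''$ or $\mb x=\mb 0'$. The lattices of the form $[\mb 0,\mb g]$ with $\mb g<\mb x$ are, up to isomorphism, the $\Sigma^0_2(\mb x)$-presentable bounded lattices.
\end{cor}
\begin{proof}
Indices of reductions give a $\Sigma^0_1(\mb g'')$-presentation of $[\mb 0,\mb g]$. When this interval is a lattice, $\mb g''=(\mb g\cup\mb 0')'$ by Jockusch and Posner \cite{JP}, so $\mb g''\leq\mb x'$. The converse is Theorem \ref{thm}.
\end{proof}

The lowness conjecture \cite[Conjecture 2.7]{K03}, proposed as a route to rigidity above $\mb 0'$, implies that a lattice $[\mb 0,\mb g]$ with $\mb g'=\mb 0'$ is $\Sigma^0_1(\mb 0')$-presentable.

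\begin{cor}\label{false}
The lowness conjecture is false.
\end{cor}
\begin{proof}
Take points $d,e_0,e_1,r_0,r_1,p_0,p_1,\dots$ and the following lines: $F_j=\{r_j,p_j,p_{j+2},\dots\}$ for $j=0,1$; $\{p_n,p_{n+1},e_{n\bmod 2}\}$ for all $n$; and $\{p_n,d\}$ for $n\in\emptyset''$. Two lines share at most one point, so the points and lines, with $0$ and $1$, form a lattice recursive in $\mb 0''$. By Theorem \ref{thm} it is isomorphic to $[\mb 0,\mb g]$ with $\mb g'=\mb 0'$.

With $j=(n+1)\bmod 2$, the point $p_{n+1}$ is the only $y$ such that $y\leq p_n\vee e_{n\bmod 2}$ and $y\leq F_j\leq y\vee r_j$. Given a $\Sigma^0_1(\mb 0')$-presentation, $\mb 0'$ could therefore find the $p_n$ and enumerate $\{n\mid 1\leq p_n\vee d\}$. This is impossible, as that set is the complement of $\emptyset''$.
\end{proof}

To prove Theorem \ref{thm}, use the presentation to list $L$ as $\ell_0=1,\ell_1,\dots$. A \emph{rule} is an expression $X\to i$, with $X\subseteq\omega$ finite and $i\in\omega$. It is \emph{true} if $\ell_i\leq\bigvee_{j\in X}\ell_j$. For a $\Sigma^0_1(\mb a)$-presentation the true rules are r.e.\ in $\mb a$. A sequence $g=(g_0,g_1,\dots)$ of elements of $2^\omega$ will be built so that, with $g_X=\bigoplus_{j\in X}g_j$, the following requirements hold.
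\begin{enumerate}
\item[(R1)] If $X\to i$ is true, then $g_i\leq_T g_X$.
\item[(R2)] If $X\to i$ is false, then $g_i\not\leq_T g_X$.
\item[(R3)] Every set recursive in $g_0$ has the degree of $g_K$ for some finite $K$.
\end{enumerate}
Then $\bigvee_{j\in X}\ell_j\mapsto\deg g_X$ is an isomorphism of $L$ onto $[\mb 0,\deg g_0]$.

\section{The proofs}

\subsection{Tables}

A \emph{row} is a sequence $u=(u_0,u_1,\dots)$ of binary strings, almost all empty; $u_i$ is its \emph{entry} in \emph{column} $i$. An \emph{infinite row} has all its entries in $2^\omega$. Concatenation is performed column by column. Put $[u,v]=\{i\mid u_i=v_i\}$. Write $u\equiv_K v$ if $K\subseteq[u,v]$, and $u\subseteq_K v$ if $u_i\subseteq v_i$ for all $i\in K$. The subscript is dropped when $K=\omega$.

A \emph{$K$-functional} is a $\{0,1\}$-valued Turing functional that queries only the columns in $K$. For a row $u$, $\Phi(u)$ is the string of values computed from $u$ within a time bound specified below. Rows $u,v$ \emph{split} if $\Phi(u)$ and $\Phi(v)$ are incomparable.

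The letter $R$ always denotes a finite set of rules. A set $K$ is \emph{$R$-closed} if $i\in K$ whenever $X\to i$ is in $R$ and $X\subseteq K$. Intersections of $R$-closed sets are $R$-closed, and the $R$-closure of a finite set is finite.

\begin{df}
A \emph{table} is a finite nonempty set of rows in which any two entries of the same column are equal or incomparable. It is an \emph{$R$-table} if $[u,v]$ is $R$-closed for all its rows $u,v$. A map $f$ between tables is a \emph{homomorphism} if always $[u,v]\subseteq[f(u),f(v)]$, and an \emph{embedding} if equality always holds. A sequence of $R$-tables is \emph{$R$-rich} if every $R$-table embeds in almost all of its terms.
\end{df}

In the product $AB=\{uv\mid u\in A,\ v\in B\}$ one has $[uv,u'v']=[u,u']\cap[v,v']$. So a product of $R$-tables is an $R$-table in which each factor embeds. Fix a recursive list $U_0,U_1,\dots$ of all tables; then $(U_0\cdots U_n)_{n\in\omega}$ is $\emptyset$-rich. Infinite subsequences of rich sequences are rich. If $i$ is outside the $R$-closure of $X$, there is an $R$-table $\{u,v\}$ with $u\equiv_X v$ and $u_i\neq v_i$, so almost all terms of an $R$-rich sequence contain such a pair.

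For the next two lemmas fix an $R$-table $A$, rows $a,b\in A$ and a finite $R$-closed set $K$, and put $M=K\cap[a,b]$. A \emph{link} in a table $B$ is either a pair $u\equiv_K v$, or a pair $\{f(a),f(b)\}$ where $f:A\to B$ is a homomorphism. A subtable $C$ is \emph{linked} in $B$ if any two rows $u\equiv_M v$ of $C$ are joined by a chain of links in $B$.

\begin{lem}\label{glue}
Every $R$-table $C$ embeds as a linked subtable in some $R$-table.
\end{lem}
\begin{proof}
It suffices to join one pair $u\equiv_M v$, since the pairs can be treated in turn. Work in finitely many columns, including $K$, those mentioned in $R$, and those where $A$ or $C$ has a nonempty entry. Regard entries as abstract symbols, to be coded at the end by strings of equal length.

For $i\in K$ let $z^0_i=u_i$ and $z^3_i=v_i$. Let $z^1_i,z^2_i$ equal $u_i$ if $i\in M$, and be two new symbols otherwise. For $j=1,2,3$ form a copy $A^j=f_j(A)$ by renaming the symbols of each column injectively: for $i\in K$ send $a_i$ to $z^{j-1}_i$ and $b_i$ to $z^j_i$, and use new symbols everywhere else. This is possible because, for $i\in K$, both $a_i=b_i$ and $z^{j-1}_i=z^j_i$ are equivalent to $i\in M$. Then
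\[
u,\ f_1(a),\ f_1(b),\ f_2(a),\ f_2(b),\ f_3(a),\ f_3(b),\ v
\]
is a chain of links in $C\cup A^1\cup A^2\cup A^3$.

Two of the four pieces share a symbol in column $i$ just when $i\in D$, and then they share only $p_i=p'_i$, where $D,p,p'$ are as follows.
\[
\begin{array}{c|cccccc}
 & C,A^1 & A^1,A^2 & A^2,A^3 & A^3,C & C,A^2 & A^1,A^3\\ \hline
D & K & K & K & K & M & K\cap[u,v]\\
p & u & f_1(b) & f_2(b) & f_3(b) & u & f_1(a)\\
p' & f_1(a) & f_2(a) & f_3(a) & v & f_2(a) & f_3(b)
\end{array}
\]
So rows $y,y'$ from the two pieces satisfy $[y,y']=D\cap[y,p]\cap[p',y']$, which is $R$-closed.
\end{proof}

\begin{lem}\label{thin}
From each term $B_n$ of an $R$-rich sequence one can compute a subtable $C_n$ so that, as desired, either
\begin{enumerate}
\item $(C_n)$ is $R'$-rich, for a given finite $R'\supseteq R$; or
\item $(C_n)$ is $R$-rich and each $C_n$ is linked in $B_n$.
\end{enumerate}
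\end{lem}
\begin{proof}
In (2) put $R'=R$. Consider the $R'$-subtables of $B_n$, and in (2) only the linked ones; singletons qualify. Choose one that maximizes the number $m$ such that the first $m$ of the $R'$-tables all embed in it. For fixed $m$, the product of these tables embeds in almost every $B_n$, and in (2) it does so with linked image by Lemma \ref{glue}. Hence the maximum tends to infinity.
\end{proof}

\subsection{The case $\mb x\geq\mb 0''$}

An \emph{$R$-tree} $\mc T=(\sigma;B_0,B_1,\dots)$ consists of a row $\sigma$, its \emph{stem}, and a recursive $R$-rich sequence. Its \emph{nodes} of level $n$ are the rows in $\{\sigma\}B_0\cdots B_{n-1}$. Its \emph{paths} are the corresponding infinite concatenations, which are required to be infinite rows. A \emph{subtree} is a tree whose paths are paths of $\mc T$. In this subsection the time bound for $\Phi(u)$ is $|u_0|$.

If $X\to i$ is in $R$, every path $g$ satisfies $g_i\leq_T g_X$. Indeed, $g_X$ reveals in succession the $X$-entries of the rows chosen from $B_0,B_1,\dots$, and these determine the entries in column $i$.

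If $i$ is outside the $R$-closure of $X$, there are nodes $u\equiv_X v$ of the same level with $u_i,v_i$ incomparable. Given an $X$-functional $\Phi$, ask $\mb 0'$ whether some node $u\rho$ forces $\Phi$ to output $u_i$. If so, restrict the tree above $v\rho$, and otherwise above $u$. Then $\Phi(g)\neq g_i$ on all remaining paths.

\begin{lem}\label{split}
Given an $R$-tree $\mc T$ and a $\{0\}$-functional $\Phi$, the oracle $\mb 0''$ uniformly finds an $R$-subtree with one of the following properties, and says which: $\Phi(g)$ is partial for all paths $g$; or, for some finite $K$, $\Phi(g)$ is total and $\Phi(g)\equiv_T g_K$ for all paths $g$.
\end{lem}
\begin{proof}
If the length of $\Phi$ is bounded above some node, restrict the tree above it. Otherwise any finitely many nodes of one level have a common continuation $\rho$ making all their outputs as long as desired; just treat them in turn. Taking successive tables of the form $B_m\{\rho\}$ gives a subtree on whose paths $\Phi$ is total. Assume that $\mc T$ is this subtree.

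Call a tree \emph{$K$-flat} if $\Phi(g)=\Phi(h)$ for all paths $g\equiv_K h$. Initially $\mc T$ is $K$-flat for the $R$-closure $K$ of $\{0\}$. Try to build a subtree $\mc S$ with the same stem as follows. Suppose its nodes of level $n$ have been defined and have level $m$ in $\mc T$. Start with $A=B_m$. For each of those nodes $\tau$ and each pair $a\not\equiv_K b$ in $A$, in turn, let $B_p$ be the first table not yet used, and search for $q$ and a homomorphism $f:A\to B_p\cdots B_q$ such that $\tau af(a)$ and $\tau bf(b)$ split. Then replace each $u\in A$ by $uf(u)$. The final $A$ is the next table of $\mc S$. It is a copy of $B_m$, so richness is preserved.

Suppose all searches succeed. Let $g\not\equiv_K h$ be paths of $\mc S$, first differing on $K$ in the $n$th table. By flatness the earlier factors of $h$ can be replaced by those of $g$ without changing $\Phi(h)$, so $\Phi(g)\neq\Phi(h)$. Thus, on the paths of $\mc S$, each of $\Phi(g)$ and $g_K$ determines the other. By effective compactness each computes the other.

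Suppose instead that a search fails, with data $\tau,A,a,b,p$. Let $z,z'\in B_pB_{p+1}\cdots$ differ in just one factor, and there by a link. Then $\Phi(\tau az)=\Phi(\tau az')$. For a link of the first kind this is flatness. If the factors are $f(a)$ and $f(b)$, failure of the search gives
\[
\Phi(\tau az)=\Phi(\tau bz')=\Phi(\tau az').
\]
The first equality uses homomorphisms that are $f$ in this factor and constant in the others, and the second uses constant homomorphisms. Now take $C_n\subseteq B_n$ from Lemma \ref{thin}(2). By changing one factor at a time and using continuity, one sees that $(\tau a;C_p,C_{p+1},\dots)$ is $M$-flat, where $M=K\cap[a,b]\subsetneq K$. Start again with this tree and $M$.

This happens only finitely often, and $\mb 0''$ answers every question asked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(1)]
Let $d_0,d_1,\dots$ be an $\mb x'$-recursive list of the true rules, with an $\mb x$-recursive approximation. Maintain a finite chain $\mc T_0,\mc T_1,\dots$ of successive subtrees, where $\mc T_0$ has the empty stem and the tables $U_0\cdots U_n$, and $\mc T_{m+1}$ is built on a guess at $d_m$.

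At stage $s$, delete the first tree whose guess has changed, if any, and all later trees. Let $\mc T_m$ be the last one left. Restrict it above a node that extends all earlier stems and whose first $s$ entries have length at least $s$. Use Lemma \ref{thin}(1) to impose the current guess at $d_m$. Diagonalize as above for the $m$th pair $(X\to i,\Phi)$, provided $i$ is outside the closure of $X$. Apply Lemma \ref{split} to the $m$th $\{0\}$-functional, and call the result $\mc T_{m+1}$.

Each $\mc T_m$ is eventually permanent, and is then a $\{d_0,\dots,d_{m-1}\}$-tree. The union $g$ of the stems is recursive in $\mb x$ and is a path of every permanent tree, so (R1)--(R3) hold. To get $\mb g<\mb x$, apply this to $L$ with a new top adjoined. For a $\Sigma^0_1(\mb x)$-presentation no guess need ever change. Then $\mb x$ decides which functionals are total on $g_0$, so $\mb g''\leq\mb x$.
\end{proof}

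\subsection{The construction below $\mb 0'$}

Now the true rules form a $\Sigma^0_3$ set. Fix uniformly r.e.\ sets $W_{d,n}$ such that a rule $d$ is true just in case some $W_{d,n}$ is infinite. At stage $t$ the time bound for $\Phi(u)$ is $t$, and $|\Phi(u)|\leq t$.

The idea is to perform Lemma \ref{split} along a recursive approximation. To split rows $a,b$, the approximation stays above $a$. If two rows above $a$ that agree on $[a,b]$ are found to split, it visits $b$, waits for a value there, and returns to whichever of the two contradicts that value.

\smallskip\noindent\emph{Saving and moving.}
The approximation is a row $\gamma$, initially empty. Stage $t$ begins by padding the first $t$ entries of $\gamma$ to length at least $t$. Call the result $\gamma^t$. The table $T_t=\{\gamma^t\}U_0\cdots U_t$ is now \emph{born}, and $\gamma^t$ is the \emph{stem} of $T_t$ and of its subtables.

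To \emph{save} in $T_j$ is to do the following for each $i$: if $\gamma_i$ extends an entry in column $i$ of $T_j$, replace all occurrences of that entry in the column by $\gamma_i$. Rows keep their identity, and the sets $[u,v]$ do not change. To \emph{move} to $u\in T_j$ is to save in $T_j$, then set $\gamma=u$ and end the stage. Saving in a subtable of $T_j$ means saving in $T_j$.

\smallskip\noindent\emph{Strategies.}
Strategies form a tree, each having at most a left and a right child. At stage $t$ the root is \emph{called} with $T_t$. A strategy that is called either moves or \emph{passes} a table to a child, which is created if absent and is called in turn. Whenever a strategy moves or passes left, it discards its right child and all descendants of that child.

A strategy may \emph{take} a table and hold it. The table $T_j$ and its subtables are \emph{alive} as long as some subtable of $T_j$ is being passed or held, and are dead thereafter. On its first call, a strategy takes the incoming table as its \emph{anchor} and moves to one of its rows. It never gives up the anchor of its own accord. The instructions below govern later calls.

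Each strategy has a set $R$, empty at the root, and a task. The tasks, listed recursively, are the pairs $(d,n)$, the pairs $(X\to i,\Phi)$ with $\Phi$ an $X$-functional, and the $\{0\}$-functionals $\Phi$. The root has the first task. Unless otherwise stated, a child inherits $R$ and gets the next task.

\smallskip\noindent\emph{Rule gates.}
A strategy for $(d,n)$ checks whether $W_{d,n}$ has grown since it last passed left. If so, it passes left the $(R\cup\{d\})$-subtable of the incoming table given by Lemma \ref{thin}(1). Otherwise it passes the incoming table right. Its left child has the set $R\cup\{d\}$.

\smallskip\noindent\emph{Diagonalizers.}
A strategy for $(X\to i,\Phi)$ passes right every table that has no rows $u\equiv_X v$ with $u_i\neq v_i$. On the other calls it executes a single unending \emph{round}. Here and below, after a move or a pass, execution resumes at the next applicable call.
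\begin{enumerate}
\item[(D1)] Take the incoming table, call it $A$, choose such $u,v\in A$, and move to $u$.
\item[(D2)] Pass incoming tables right until $\Phi(\gamma)\supseteq u_i$. Then move to $v$.
\item[(D3)] Pass all further tables right.
\end{enumerate}

\smallskip\noindent\emph{Length gates.}
The task $\Phi$ is first given to a length gate for $(\Phi,K)$, where $K$ is the $R$-closure of $\{0\}$. A length gate for $(\Phi,K)$ passes the incoming table left if its stem $\sigma$ has $|\Phi(\sigma)|$ greater than the last stage at which the gate passed left ($0$ if none). Otherwise it passes the table right. Its left child has the same task, and is a splitter for $(\Phi,K)$.

\smallskip\noindent\emph{Splitters.}
A splitter for $(\Phi,K)$, where $\Phi$ is a $K$-functional and $K$ is $R$-closed, repeats the following \emph{round}.
\begin{enumerate}
\item[(S1)] Take the incoming table and call it $A$.
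\item[(S2)] Save in $A$. If all pairs $a\not\equiv_K b$ in $A$ split, \emph{release} $A$: give it up, pass it left and end the round. Otherwise choose such a pair that does not split, put $Y=[a,b]$ and $M=K\cap Y$, and move to $a$.
\item[(S3)] For an incoming table $B$, pass right its linked subtable $B^-$ from Lemma \ref{thin}(2). Continue until, at the start of a call, some $B$ received earlier in this execution of (S3) is alive and not suspended, and saving in it would leave two rows of $B^-$ that agree on $M$ and split. Then take that $B$ from its holder, and fix an argument $k$ where the two outputs differ.
\item[(S4)] Move to each row of $B$ in turn. Then save in $B$, choose $u\equiv_Y v$ in $B$ with $\Phi(u)(k)\neq\Phi(v)(k)$, and move to $u$.
\item[(S5)] Save in $B$ and move to $b\in A$. Until (S6), the table $T_j\supseteq B$ and its subtables are called \emph{suspended}.
\item[(S6)] Save in $A$. In the columns outside $Y$, undo the changes that (S5) made to $A$. Move to the row $w\in\{u,v\}$ of $B$ with $\Phi(w)(k)\neq\Phi(b)(k)$.
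\item[(S7)] Give up $B$ and go to (S2).
\end{enumerate}
Like a save, the undoing acts on the whole table $T_j\supseteq A$. Lemma \ref{round} shows that the choices in (S4) and (S6) exist.

The right child used in (S3) has the same task, and is a length gate for $(\Psi,M)$, where $\Psi$ is the following $M$-functional. Whenever a table with stem $\sigma$ is passed to this child, add $\sigma$ and the present string $\Phi(\sigma)$ to a list. To compute $\Psi(h)(n)$, go through the list until a pair with $\sigma\subseteq_M h$ and $|\Phi(\sigma)|>n$ is found, and output $\Phi(\sigma)(n)$. At any stage, $\Psi$ is evaluated from the part of the list then known.

\smallskip\noindent\emph{Lowness.}
Let $\sigma'$ be the set of $e$ such that $\{e\}^{\sigma_0}(e)$ halts within $|\sigma_0|$ steps. The \emph{rank} of a round is the stage at which it first began. Before resuming a round, a strategy compares the incoming stem $\sigma$ with the stem $\tau$ of $A$. If $\sigma'\setminus\tau'$ has an element below the rank, it gives up $A$ and any $B$ and \emph{restarts} at (D1) or (S1), keeping the same rank.

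\subsection{The verification}

\begin{lem}\label{nest}
Each strategy receives tables in order of birth, and the incoming table is the youngest one alive. A save in $T_j$ kills all younger tables by the end of the stage, except that $B$ survives the saves in $A$ at (S5) and (S6).
\end{lem}
\begin{proof}
A strategy passes to each child a subsequence of what it receives, up to subtables. This gives the order.

Next, when $\eta$ is called, every table held outside the subtree of $\eta$ is older than the anchor of $\eta$. This follows by induction down the tree. A parent that passes left holds only its own anchor and has no right child. If a parent passes right, the tables held by it and by its left subtree were received before the present right child was created.

Tables held inside the subtree of $\eta$ were received by $\eta$ earlier, so the incoming table is the youngest. Finally, a strategy that saves also moves or releases, and so discards its right child. Its left subtree holds only tables from earlier rounds, and an incoming table that it does not take dies. Only its own $B$ remains.
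\end{proof}

Once $\eta$ has received a table, only $\eta$ and its descendants can hold it, unless an ancestor takes it at (S3) and thereby discards $\eta$. Hence, as long as $\eta$ exists, \emph{the table can change or die only at stages when $\eta$ is called}.

\begin{lem}\label{stay}
Suppose there is a save in $T_j$ at stage $t$, and the stage ends with $T_j$ alive and $\gamma=\rho$. Then $\gamma\supseteq\rho$ until the next save in $T_j$ or its death. Moreover $\rho$ extends a row of the subtable of $T_j$ being held, unless $T_j$ is suspended. In that case, in the notation of (S5), $\rho=b\equiv_Y u$, and in each column outside $Y$ the entries of $\rho$ and $\gamma^j$ are incomparable.
\end{lem}
\begin{proof}
Use induction on stages. A move in an older table either kills $T_j$ or comes with a save in it. The tables born in $(j,t]$ are dead, except for $B$ when stage $t$ is (S5) or (S6) and $A\subseteq T_j$. In that case the next move in $B$ is either (S6), which saves in $A$, or is made by an ancestor that has taken $B$, which kills $A$. So all moves in the period considered are in tables born after $t$. Their rows extend their stems, which inductively extend $\rho$.

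The row $\rho$ belongs to the subtable being held, except for $B$ at (S5) and $A$ at (S6). The stem of $B$ extends the value that $a$ had after (S2). This gives the assertion about (S5). After (S6), $a$ has that same value outside $Y$ and agrees with $w$ on $Y$, so $a\subseteq w$.
\end{proof}

In particular $\gamma$ extends the stem of every table that is alive and not suspended, including the incoming table of any call.

\begin{lem}\label{round}
Steps (S4) and (S6) can be carried out. Every round has finitely many restarts and moves.
\end{lem}
\begin{proof}
Because of the length gate above the splitter, $\Phi(\gamma)(k)$ is defined at every call after $k$ is fixed. So, by Lemma \ref{stay}, the saves in (S4) make $\Phi(y)(k)$ defined for all $y\in B$, and the save in (S6) does the same for $b$. The two rows found in (S3) are joined by links, and the value at $k$ changes along one of these. Since $\Phi$ is a $K$-functional, this link has the form $\{f(a),f(b)\}$, so its rows agree on $Y$.

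On the return to (S2), the save makes $a$ extend $w$, so $a$ and $b$ now split. Earlier splittings in $A$ persist. Hence there are finitely many moves between restarts. At a restart $\sigma\supseteq\tau$, since the incoming table was born while $A$ was held. Each restart therefore enlarges the part of $\tau'$ below the rank.
\end{proof}

Define the \emph{true} strategies as follows. The root is true. The true child of a true strategy is its left child if that is called infinitely often, and otherwise its last right child. By induction and Lemmas \ref{thin} and \ref{round}, this child exists, is never discarded, and receives an infinite $R$-rich sequence, where its set $R$ consists of true rules. Every task reaches a true strategy, because $M\subsetneq K$ in (S2).

The anchor of a true strategy is never suspended and never dies, so its stem stays contained in $\gamma$. These stems are born later and later. By the padding their union is an infinite row $g$, and $\gamma^t$ converges to $g$.

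\begin{lem}\label{low}
The set $g_0$ is low.
\end{lem}
\begin{proof}
Fix $e$. From some stage on, no round of rank at most $e$ moves or releases. Let $t$ be such a stage, with $e\in(\gamma^t)'$. By the comparison of stems, every table passed or moved in at stage $t$ has a stem $\sigma$ with $e\in\sigma'$. Hence $e\in(\gamma^{t+1})'$. So the truth value of $e\in(\gamma^t)'$ has a limit. Since $\gamma^t\subseteq g$ infinitely often, the limit tells whether $e\in g_0'$.
\end{proof}

Fix a true strategy $\eta$. Let $J$ be the r.e.\ set of those $r$ for which $\eta$ receives a subtable $C_r$ of $T_r$, and let $r^+$ be the stage at which it does. By Lemma \ref{nest}, $r\leq r^+<s$ whenever $r<s$ are in $J$. For $u\in C_r$, let $u^\circ$ be the value of $u$ on receipt; all later values extend it. Call $r$ \emph{$K$-correct} if $\gamma^r\subseteq_K g$. The anchors of the true descendants of $\eta$ supply infinitely many $\omega$-correct elements of $J$.

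\begin{lem}\label{main}
Let $K\subseteq\omega$ and $r\in J$, and let $s$ be the least $K$-correct element of $J$ above $r$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\gamma^r\subseteq\gamma^s$.
\item[(b)] When $\eta$ is called at stage $s^+$, some $C_c$ with $c<r$ is alive, is not suspended, and has rows $u\equiv_K v$ with $\gamma^r\subseteq u$ and $v\subseteq\gamma^s$.
\item[(c)] Some $C_c$ with $c<r$ has rows $u\not\equiv_K v$ with $u^\circ\subseteq_K\gamma^r$ and $v^\circ\subseteq\gamma^s$.
\end{enumerate}
In cases (a) and (b) the number $r$ is $K$-correct, and in case (c) it is not.
\end{lem}
\begin{proof}
The last sentence is immediate. Let $q$ be the predecessor of $s$ in $J$. Stage $q^+$ ends with a move to a row $v$ of some $C_c$ with $c\leq q$. This table then stays alive, unchanged and not suspended until the call at $s^+$, and $\gamma^c\subseteq v\subseteq\gamma^s$ by Lemma \ref{stay}. So $c$ is $K$-correct, whence $c\leq r$. If $c=r$, then (a) holds. Assume $c<r$.

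\emph{Case 1: $v^\circ\not\subseteq_K\gamma^r$.} If $C_c$ is not suspended when stage $r$ begins, then $\gamma^r$ extends a row $u$ of $C_c$, and $u,v$ witness (c). Otherwise let $a,b,u,Y$ be the data of the splitter that suspended it. Then $b^\circ\subseteq\gamma^r$, $u^\circ\subseteq_Y\gamma^r$ and $a^\circ\subseteq\gamma^c\subseteq\gamma^s$. So (c) is witnessed by $u,v$ if $K\subseteq Y$, and by $b,a$ if not.

\emph{Case 2: $v^\circ\subseteq_K\gamma^r$.} Let $t\leq q$ be the largest element of $J$ with $v^\circ\subseteq_K\gamma^t$, so $t\geq r$. There is a save in $C_c$ at stage $t^+$. This is clear if $t=q$. If $t<q$, it holds because by Lemma \ref{stay} the truth value of $v^\circ\subseteq_K\gamma$ can change only at such a save. After the save, $\gamma^t\subseteq_K v$.

This save is not undone before the call at $s^+$. Otherwise it would be the save of some step (S5) in a table $A\subseteq C_c$, with $a\subseteq\gamma^t$ beforehand, so $a\equiv_K v$. The matching (S6) moves in $B$ rather than in $C_c$, so it would come strictly before $q^+$. The next element $t_1\leq q$ of $J$ after that step would have $a^\circ\subseteq\gamma^{t_1}$, contrary to the choice of $t$.

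Thus $\gamma^t\subseteq_K v\subseteq\gamma^s$. So $t$ is $K$-correct, and $t=r$. If $C_c$ is not suspended just before the save at $r^+$, then $\gamma$ extends a row $u\equiv_K v$ of $C_c$. The save makes $u$ extend $\gamma^r$, and (b) holds. Otherwise the save belongs to a step (S6) with $B\subseteq C_c$, and $K\subseteq Y$ by Lemma \ref{stay}. That step does not change $\gamma$ on $Y$, so $r=q$ by the choice of $t$. Now $\gamma^r\subseteq b$ and $a\subseteq\gamma^s$, and $b,a$ witness (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(2)]
By Lemma \ref{low}, only the requirements remain to be checked.

(R1) If $X\to i$ is true, some true rule gate for it has a true left child $\eta$. Apply Lemma \ref{main} with $K=X\cup\{i\}$ to an $X$-correct $r\in J$. In case (c) both $u^\circ$ and $v^\circ$ would be contained in $g$ on $X$. Then $u\equiv_X v$, and the rule would give $u\equiv_K v$, a contradiction. So $r$ is $K$-correct. Thus $g_X$ computes $g_i$ by enumerating the $X$-correct elements of $J$.

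(R2) If $X\to i$ is false, the true diagonalizer for $(X\to i,\Phi)$ executes its round on almost all calls, by richness. Consider the round after its last restart, and apply Lemma \ref{stay}. If it stays in (D2), then $g_i$ extends $u_i$ and $\Phi(g)$ does not. If it moves to $v$, then $v\subseteq g$, and $v$ agrees on $X$ with the row just saved. So $\Phi(g)$ extends the string $u_i$ tested in (D2), and $g_i$ does not.

(R3) It is shown by induction on $|K|$ that if a true length gate is for $(\Phi,K)$ and $\Phi(g)$ is total, then $\Phi(g)\equiv_T g_{K'}$ for some $K'\subseteq K$. Since stems converge to $g$, the splitter below the gate is true. Let $\eta$ be the true child of the splitter, and for $r\in J$ let $\varphi_r$ be $\Phi(\gamma^r)$ as computed at stage $r^+$.

Suppose $\eta$ is the left child. If $r$ is $K$-correct, then $\varphi_r\subseteq\Phi(g)$. If not, then (c) holds, and $u^\circ,v^\circ$ split since their table was released. Their outputs at the time of release are contained in $\varphi_r$ and $\Phi(g)$ respectively, so $\varphi_r\not\subseteq\Phi(g)$. Hence $\Phi(g)$ can enumerate the $K$-correct elements of $J$, and $\Phi(g)\equiv_T g_K$.

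Suppose $\eta$ is a right child. Then the splitter stays in (S3) forever, and $\eta$ is a length gate for $(\Psi,M)$. Let $r<s$ be consecutive $M$-correct elements of $J$. Then (a) or (b) holds for $M$. In either case $\varphi_r$ and $\varphi_s$ are comparable; in case (b) the splitter would otherwise leave (S3) at stage $s^+$. The gate above the splitter ensures $|\varphi_s|>r^+\geq|\varphi_r|$. So the strings $\varphi_r$ with $r$ $M$-correct form a strictly increasing chain. Infinitely many of these $r$ are $\omega$-correct, so the union of the chain is $\Phi(g)$. Therefore $\Psi(g)=\Phi(g)$, and the induction hypothesis applies to $\eta$.
\end{proof}

The origins of the borrowed ideas are as follows. Tables and uniform trees come from \cite{L71} and \cite{LL}, and Lemma \ref{split} is a version of the splitting argument there. Lemma \ref{glue} merges J\'onsson's meet interpolants \cite{J} with Lerman's homogeneity interpolants, the three homomorphisms being oriented as in \cite{KS}. Thinning the tables when an inequality appears, and guessing at inequalities on a priority tree, are from \cite{K02}. The finite injury above $\mb 0''$ is that of \cite[Exercise VIII.1.16]{L83}, as in \cite{K03}. Full approximation was used for minimal degrees by Yates \cite{Y} and for distributive initial segments by Epstein \cite{E}. Expansionary stages, streams of objects passed down a tree, and the preservation of jump computations are standard priority techniques. The lattice in Corollary \ref{false} is a variant of one in \cite{Ktt}, attributed there to Slaman and based on Shore's coding \cite{Sh}.

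\end{document}
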